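\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nsp}{N_{\mathrm{sp}}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{w_{\mathrm{out}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\smin}{s_{min}}
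\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universal examples for all subexponential rates]{Universal port-Hamiltonian examples for all subexponential decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora, Schwenninger, Vukusic and Waurick found a family of $2\times2$ port-Hamiltonian systems with constant coefficients that exhibits arbitrary decay rates slower than $t^{-1/2}$. We show that its $3\times 3$ analogue exhibits every subexponential rate, as an upper bound which is asymptotically attained along a sequence of times. There is no logarithmic loss and no regularity assumption on the rate. For constant coefficients, three is the smallest dimension in which this is possible, and in no dimension can the sequence of times be dispensed with. With variable coefficients it can: a single $2\times2$ family realises every log-convex subexponential rate as an exact asymptotic.
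\end{abstract}

\maketitle

\section{Introduction}

If the orbits of a contraction semigroup $\calT$ with generator $-\calA$ tend to zero, but not exponentially fast, then no rate of decay is valid for all of them. Classical solutions may nevertheless share a rate, namely
\[
 N(t)\coloneqq\norm{\calT(t)\calA^{-1}}.
\]
The theorems of Batty--Duyckaerts \cite{BD}, Borichev--Tomilov \cite{BT} and Rozendaal--Seifert--Stahn \cite{RSS} estimate $N$ through the growth of the resolvent on the imaginary axis. For port-Hamiltonian systems on an interval \cite{JZ}, a class which contains networks of strings and of transport equations, the resolvent is governed by a single matrix function. This has led to matrix criteria for strong stability \cite{WZ}, for exponential stability \cite{TW}, recently without regularity assumptions \cite{KW}, and for resolvent growth \cite{ASVW}.

Our concern is the inverse question: \emph{which functions are decay rates of port-Hamiltonian systems, and how simple a system suffices to produce them all?} It is well known that decay rates can depend on Diophantine properties of travel times; see e.g.\ \cite{AJ,RS,CPSST}. The closest result to ours is due to Arora, Schwenninger, Vukusic and Waurick \cite[Theorems~3.2(c) and~3.3(b)]{ASVW}. They couple two transport equations with travel times $1$ and $\alpha$ through the boundary. Given a continuous increasing $\gamma$ with $\gamma(\eta)/\eta^2\to\infty$, they construct $\alpha$ for which $N$ is at least of the order $1/\gamma^{-1}$ along a sequence of times, and at most of this order up to a logarithmic correction. The correction disappears when $\gamma$ has positive increase. Rates faster than $t^{-1/2}$ are out of reach for every irrational $\alpha$ \cite[Theorem~3.3(a)]{ASVW}.

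We prove that a third transport equation removes these restrictions. For every positive function $r$ which tends to zero more slowly than every exponential, there are travel times $1,\alpha,\beta$ such that $N\le r$ eventually and $\limsup N/r=1$ (Theorem~\ref{thm:universal}). No system of two equations with constant coefficients can do this when $r(t)=o(t^{-1/2})$.

One would like to have $\lim N/r=1$ instead. For constant coefficients this is false in every dimension: for example, $N$ is never comparable to $\e^{-\sqrt t}$ (Theorem~\ref{thm:obstruction}). For variable coefficients it is true already in dimension two, provided that $r$ is asymptotically log-convex. Under the standing assumption of \cite{ASVW} on the fundamental matrix, this proviso is also necessary in dimension two (Theorem~\ref{thm:exact}).

Several of the methods are borrowed. The nested construction behind Theorem~\ref{thm:universal} is Khintchine's construction of singular vectors \cite{Kh}, with the connectedness argument by which Agin and Weiss \cite[Theorem~5]{AW} prescribe the value of an upper limit. The Banach algebra of Fourier coefficients of integrable functions is used in inverse spectral theory by Albeverio, Hryniv and Mykytyuk \cite{AHM}. The averaging argument in Section~\ref{sec:spectral} follows Ingham \cite{Ing}.

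Monotonicity is understood in the weak sense. We write $f\sim g$ if $f/g\to1$ at infinity, and $f\asymp g$ if $cg\le f\le Cg$. The positive constants $c,C$ may change from line to line.

\subsection*{Organisation of the article}
Section~\ref{sec:setting} fixes the setting and rewrites the resolvent condition in scattering form. In Section~\ref{sec:main} we state the three theorems and derive them from four propositions. After a lemma on linear flows on tori in Section~\ref{sec:torus}, the propositions are proved in Sections~\ref{sec:parameters}--\ref{sec:inverse}. Appendices~\ref{app:semigroups} and~\ref{app:diophantine} contain the known results on semigroups and on Diophantine approximation that we use.

\section{Port-Hamiltonian operators in scattering form}\label{sec:setting}

Let $\calH\colon[0,1]\to\R^{d\times d}$ be measurable, symmetric, bounded and uniformly positive definite. Let $P_1\in\R^{d\times d}$ be symmetric and invertible, $P_0\in\R^{d\times d}$ skew-symmetric, and $W\in\R^{d\times2d}$ of rank $d$. On $H=L^2([0,1];\C^d)$, with the norm $\norm{\calH^{1/2}u}_{L^2}$, consider
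\[
 \calA u=P_1(\calH u)'+P_0\calH u,\qquad
 \dom\calA=\Big\{u:\calH u\in H^1,\ W\begin{bmatrix}(\calH u)(1)\\(\calH u)(0)\end{bmatrix}=0\Big\}.
\]
We always assume $\Re\langle\calA u,u\rangle\ge0$. Then $-\calA$ has compact resolvent $\Res(\lambda)=(\lambda+\calA)^{-1}$ and generates a contraction semigroup $\calT$; see \cite{JZ,WZ}.

We call the system \emph{stable} if $\calA$ has no spectrum on $\ii\R$. This is equivalent to strong stability of $\calT$ and implies $N(t)\to0$ \cite{WZ,BD}. We call it \emph{properly semi-uniformly stable} if it is stable but not exponentially stable. For a stable system put $M(\eta)=\sup_{|s|\le\eta}\norm{\Res(\ii s)}$. Whenever $\calA$ is invertible, $N$ is decreasing, and testing with eigenvectors gives
\begin{equation}\label{eq:Nsp}
 N(t)\ge\Nsp(t)\coloneqq\sup_{\lambda\in\sigma(-\calA)}\frac{\e^{t\Re\lambda}}{|\lambda|}.
\end{equation}

For $\lambda\in\C$ define the fundamental matrix $\Phi_\lambda$ and the matrix $T_\lambda$ by
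\[
 \Phi_\lambda'=-P_1^{-1}(\lambda\calH^{-1}+P_0)\Phi_\lambda,\quad\Phi_\lambda(0)=I,\qquad
 T_\lambda=W\begin{bmatrix}\Phi_\lambda(1)\\ I\end{bmatrix}.
\]
As in \cite{TW,ASVW}, we work under the condition
\begin{equation}\tag{B}\label{eq:B}
 \sup_{s\in\R}\norm{\Phi_{\ii s}}_\infty<\infty .
\end{equation}
It holds if $\calH$ is constant \cite{TW}. Since $\Phi_{\ii s}^*P_1\Phi_{\ii s}=P_1$, it also holds if $P_1=I$. By the same identity and Gronwall's lemma, \eqref{eq:B} implies that $\Phi_\lambda^{\pm1}$ is uniformly bounded for $|\Re\lambda|\le1$.

By variation of constants, $(\lambda+\calA)u=f$ if and only if $v=\calH u$ satisfies
\[
 v=\Phi_\lambda v(0)+v_f,\quad T_\lambda v(0)=-W\begin{bmatrix}v_f(1)\\0\end{bmatrix},
 \quad\text{where } v_f(x)=\Phi_\lambda(x)\int_0^x\Phi_\lambda^{-1}P_1^{-1}f .
\]
Thus $\sigma(-\calA)$ is the zero set of $\det T_\lambda$, and outside this set
\begin{equation}\label{eq:res}
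 \norm{\Res(\lambda)}\le C(1+\norm{T_\lambda^{-1}})\qquad(|\Re\lambda|\le1).
\end{equation}
Here $C$ depends only on $P_0,P_1,W$, the bounds for $\calH$ and the supremum in \eqref{eq:B}. For stable systems satisfying \eqref{eq:B}, \cite[Theorem~2.3]{ASVW} states that
\begin{equation}\label{eq:Mm}
 M(\eta)\asymp\sup_{|s|\le\eta}\norm{T_{\ii s}^{-1}} .
\end{equation}
We write $\smin$ for the smallest singular value.

\begin{lemma}\label{lem:scattering}
Assume \eqref{eq:B}. There are a contraction $K\in\C^{d\times d}$, a number $\eps_0\in(0,1)$ and a bounded holomorphic matrix function $U$ on the strip $|\Re\lambda|<\eps_0$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item $U$ is unitary on $\ii\R$, and $\smin(T_\lambda)\asymp\smin(I-KU(\lambda))$ on the strip.
\item $\Re\langle U'(\ii s)x,U(\ii s)x\rangle\le-c|x|^2$ for all $s\in\R$ and $x\in\C^d$.
\item If the system is stable, then $K$ is not unitary.
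\item If $\calH$ is constant, then $U(\ii s)=U_0\e^{-\ii sD}+O(1/|s|)$ as $|s|\to\infty$, where $U_0$ is unitary and $D$ is diagonal and positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an invertible $S$ with $S^*P_1S=\Sigma=\diag(I_{d_+},-I_{d_-})$, and put $D=S^*\calH^{-1}S$ and $P=S^*P_0S$. If $\calH$ is constant, we choose $S$ so that $D$ is diagonal as well. Write $\calH u=Sw$ with $w=(w_+,w_-)$, and set
\[
 \win=(w_+(0),w_-(1)),\qquad\wout=(w_+(1),w_-(0)).
\]
Integration by parts gives $2\Re\langle\calA u,u\rangle=|\wout|^2-|\win|^2$. As $\ker W$ has dimension $d$, the boundary condition is therefore equivalent to $\win=K\wout$ for a contraction $K$. If $K$ is unitary, then $\calT$ is isometric. This proves (c).

The equation for $\Phi_\lambda$ becomes $\Sigma w'+(\lambda D+P)w=0$. Its solutions satisfy
\begin{equation}\label{eq:energy}
 |\wout|^2-|\win|^2=-2\Re\lambda\int_0^1\langle Dw,w\rangle .
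\end{equation}
Write $\win=X(\lambda)w(0)$ and $\wout=Y(\lambda)w(0)$. The functions $X,Y$ are entire and bounded for $|\Re\lambda|\le1$, and $T_\lambda$ equals $X(\lambda)-KY(\lambda)$ up to constant invertible factors. On $\ii\R$ we have $|w(0)|^2\le|\win|^2+|\wout|^2=2|\win|^2$. So $X^{-1}$ is bounded on $\ii\R$, and by Cauchy's estimate for $X'$ also on a strip around it. Now $U=YX^{-1}$ satisfies (a).

For (b), fix $\win=x$ and differentiate \eqref{eq:energy} with respect to $\Re\lambda$ at $\lambda=\ii s$. The expression in (b) then equals $-\int_0^1\langle Dw,w\rangle$. Since $\Phi_{\ii s}^{\pm1}$ is bounded, $|w|\ge c|x|$ on $[0,1]$.

For (d), obtain $P^\flat$ from $P$ by deleting the entries $P_{jk}$ with $(\Sigma D)_{jj}\ne(\Sigma D)_{kk}$. This matrix is skew-Hermitian and commutes with $\Sigma$ and $D$. For $\lambda=\ii s$, the function $z(x)=\e^{\ii sx\Sigma D}w(x)$ solves $z'=-(\Sigma P^\flat+E_s(x))z$, where $E_s$ is bounded and has a primitive of size $O(1/|s|)$. One integration by parts in Duhamel's formula gives
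\[
 w(1)=\e^{-\Sigma(\ii sD+P^\flat)}w(0)+O(|w(0)|/|s|).
\]
The exponential is unitary and block diagonal. Solving the second block for $w_-(0)$ yields (d) with $U_0=\e^{-P^\flat}$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $K\in\C^{2\times2}$ be a non-unitary contraction, and let $V$ be unitary with $\det(I-KV)=0$. Then $KV=\diag(1,\kappa)$ with $|\kappa|<1$ in some orthonormal basis $x,x'$, and $K^*x=Vx$.
\end{lemma}

\begin{proof}
A unit vector $x$ fixed by the contraction $KV$ is also fixed by its adjoint. This gives the diagonal form and $K^*x=Vx$. If $|\kappa|=1$, then $K$ would be unitary.
\end{proof}

\section{Universal examples for decay rates}\label{sec:main}

Fix a unit vector $\nu\in\R^3$ with non-zero entries, for instance $\nu=(1,1,1)^\top/\sqrt3$. For $\ba=(\alpha,\beta)\in(0,\infty)^2$ consider the system
\begin{equation}\label{eq:example}
 \calH=\diag(1,\alpha,\beta)^{-1},\qquad P_1=I_3,\qquad P_0=0,\qquad W=\begin{bmatrix}\nu\nu^\top&I_3\end{bmatrix}.
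\end{equation}
The example of \cite{ASVW} is the corresponding system in dimension two. We have
\begin{equation}\label{eq:det}
 \det T_\lambda=1+\nu_1^2\e^{-\lambda}+\nu_2^2\e^{-\alpha\lambda}+\nu_3^2\e^{-\beta\lambda}.
\end{equation}
In particular, $\calA$ is always invertible. We write $N_\ba$ for the function $N$ of this system.

A function $r\colon\R_+\to(0,\infty)$ is called \emph{subexponential} if $\e^{\eps t}r(t)\to\infty$ for every $\eps>0$. Our main result assumes neither continuity nor monotonicity of $r$.

\begin{theorem}\label{thm:universal}
For any function $r\colon\R_+\to(0,\infty)$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $r$ is subexponential and $\liminf_{t\to\infty}r(t)=0$.
\item There is $(\alpha,\beta)\in(0,\infty)^2$ such that \eqref{eq:example} is properly semi-uniformly stable,
\[
 \norm{\calT(t)\calA^{-1}}\le r(t)\ \text{ for all large }t,\qquad\text{and}\qquad
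 \limsup_{t\to\infty}\frac{\norm{\calT(t)\calA^{-1}}}{r(t)}=1 .
\]
\end{enumerate}
If \textup{(i)} holds, the pairs $(\alpha,\beta)$ as in \textup{(ii)} are dense in $(0,\infty)^2$.
\end{theorem}

To compare with \cite[Theorems~3.2(c) and~3.3(b)]{ASVW}, let $\gamma$ be increasing and take $r(t)=1/\gamma^{-1}(t)$ for large $t$, where $\gamma^{-1}(t)=\sup\{\eta:\gamma(\eta)\le t\}$. Then (i) holds as soon as $\gamma(\eta)/\log\eta\to\infty$. This replaces the condition $\gamma(\eta)/\eta^2\to\infty$. Neither a logarithmic correction nor positive increase is needed, and the upper and lower bounds have the same constant.

The next theorem shows that, for constant coefficients, the dimension cannot be lowered and the upper limit cannot be turned into a limit.

\begin{theorem}\label{thm:obstruction}
Consider a properly semi-uniformly stable system with constant $\calH$ and arbitrary $d,P_0,P_1,W$. Then $d\ge2$, and the following hold.
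\begin{enumerate}[\upshape(a)]
\item If $d=2$, then $\limsup_{t\to\infty}\sqrt t\,N(t)>0$.
\item If $N(t)=t^{-p+o(1)}$ as $t\to\infty$ for some $p\in(0,\infty)$, then $p\le d-1$.
\item There are no $0<a\le b<1$ with $\e^{-t^b}\le N(t)\le\e^{-t^a}$ for all large $t$.
\end{enumerate}
\end{theorem}

To prescribe $N$ at all large times, we keep the matrices $P_0,P_1,W$ of \cite{ASVW} and let the eigenvectors of $\calH$ rotate. Let $\calQ$ be the space of real $q\in L^1(0,1)$ with $q(1-x)=-q(x)$. For $q\in\calQ$ put
\[
 \theta(x)=\frac\pi4+\int_0^xq,\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
 \widetilde W=\frac12\begin{bmatrix}1&1\\1&1\end{bmatrix},
\]
and consider the system
\begin{equation}\label{eq:example2}
 \calH(x)=\e^{\theta(x)J}\diag(1,\tfrac12)\,\e^{-\theta(x)J},\quad P_1=I_2,\quad P_0=0,\quad W=\begin{bmatrix}\widetilde W&I_2\end{bmatrix}.
\end{equation}
Its density is absolutely continuous, and it satisfies \eqref{eq:B}.

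\begin{theorem}\label{thm:exact}
For any function $r\colon\R_+\to(0,\infty)$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $r\sim r_0$ for a log-convex subexponential function $r_0$ tending to $0$.
\item There are $q\in\calQ$ of arbitrarily small norm such that \eqref{eq:example2} is properly semi-uniformly stable and
\[
 \lim_{t\to\infty}\frac{\norm{\calT(t)\calA^{-1}}}{r(t)}=1 .
\]
\item $N\sim r$ for some properly semi-uniformly stable system with $d=2$ that satisfies \eqref{eq:B}.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (i) covers $1/\log t$, every power $t^{-p}$ with $p>0$, $\e^{-\sqrt t}$ and $\e^{-t/\log t}$. Moreover, $N\asymp r$ can be achieved for every decreasing $r$ with $r(t)\to0$ and $r(2t)\ge cr(t)$. Indeed, $r_0(t)=\sup_{s\ge1}r(s)\e^{-t/s}$ is log-convex and subexponential. For $t\ge1$ it satisfies $r(t)/\e\le r_0(t)\le Cr(t)$, because $r(s)\le C(t/s)^Cr(t)$ for $s\le t$.
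\end{remark}

The first of our four propositions describes how $N_\ba$ depends on $\ba$. Call a positive rational \emph{mixed} if it equals $m/n$ with $m+n$ odd. A \emph{grid line} is a half-line $\{\alpha=\text{const}\}$ or $\{\beta=\text{const}\}$ in $(0,\infty)^2$ for which the constant is mixed. Let $\Gamma$ be the union of all grid lines. Mixed rationals are dense. Hence $\Gamma$ is dense, and any two of its points in an open axis-parallel square are joined, within that square, by at most three segments of grid lines.

\begin{proposition}\label{prop:parameters}
The system \eqref{eq:example} has the following properties.
\begin{enumerate}[\upshape(a)]
\item If $\ba_k\to\ba$ in $(0,\infty)^2$, then $N_{\ba_k}\to N_\ba$ uniformly on bounded intervals.
\item For every compact segment of a grid line, there are $c,C>0$ such that $N_\ba(t)\le C\e^{-ct}$ for all $t\ge0$ and all $\ba$ in the segment.
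\item The set of $\ba$ with $\inf_tN_\ba(t)>0$ is dense.
\item If the system is not exponentially stable, then $N_\ba$ is subexponential.
\end{enumerate}
\end{proposition}

\begin{remark}
The proof of (b) shows that the example of \cite{ASVW} is also exponentially stable for mixed $\alpha$. For instance, if $\alpha=2$, its determinant is $1+(z+z^2)/2$ with $z=\e^{-\lambda}$, and both roots have modulus $\sqrt2$. So the assertion about rational $\alpha$ in the arXiv version of \cite[Proposition~3.1]{ASVW} has to be restricted to quotients of two odd integers. The results there for irrational $\alpha$ are not affected.
\end{remark}

The second proposition says that, for constant coefficients, a slowly growing resolvent does its growing in a few short frequency ranges. The \emph{logarithmic length} of an interval $[\eta,\eta']$ is $\log(\eta'/\eta)$.

\begin{proposition}\label{prop:constant}
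Consider a stable system with constant $\calH$ for which $M$ is unbounded. Then $d\ge2$, and the following hold.
\begin{enumerate}[\upshape(a)]
\item If $d=2$, then $\limsup_{\eta\to\infty}M(\eta)/\eta^2>0$.
\item If $M(\eta)=o(\eta^{1/(d-1)})$, then there are a decreasing function $\psi\asymp1/M$ and $C>0$ with the following property. For every $\delta\in(0,1)$ there are at most $d+1$ exceptional intervals, of total logarithmic length at most $(d-1)\log(1/\delta)+C$, such that $\psi$ varies by at most $C\delta$ on each subinterval of $[1,\infty)$ that meets none of them.
\end{enumerate}
\end{proposition}

The last two propositions reduce Theorem~\ref{thm:exact} to an inverse spectral problem and solve that problem.

\begin{proposition}\label{prop:spectral}
For a properly semi-uniformly stable system with $d=2$ that satisfies \eqref{eq:B}, the function $\Nsp$ is log-convex and subexponential, and $N\sim\Nsp$.
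\end{proposition}

\begin{proposition}\label{prop:inverse}
Let $r$ be log-convex and subexponential with $r(t)\to0$. Then there are $q\in\calQ$ of arbitrarily small norm such that \eqref{eq:example2} is properly semi-uniformly stable and $\Nsp\sim r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Assume (ii). Then $r$ is subexponential by Proposition~\ref{prop:parameters}(d). As $N(t)\to0$ and $\limsup N/r=1$, we also have $\liminf r=0$.

Now assume (i), and fix $t_*$ such that $r(t)\ge\e^{-t}$ for $t\ge t_*$. For such $t$ put
\[
 Q(\ba,t)=\frac{N_\ba(t)}{r(t)},\qquad Q^*(\ba,t)=\sup_{t'\ge t}Q(\ba,t').
\]
By Proposition~\ref{prop:parameters}(a), $Q$ is continuous in $\ba$, uniformly for $t$ in bounded subsets of $[t_*,\infty)$. By part (b), $Q(\ba,t)\to0$ as $t\to\infty$, uniformly on compact segments of grid lines. Hence $Q^*(\cdot,t)$ is finite and continuous on each such segment.

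Let $\Omega_0\subseteq(0,\infty)^2$ be any open square. Choose $\ba_1\in\Gamma\cap\Omega_0$ and $t_1\ge t_*$ with $Q^*(\ba_1,t_1)<1/2$. Suppose that $\ba_n\in\Gamma\cap\Omega_{n-1}$ and $t_n$ with $Q^*(\ba_n,t_n)<1/2$ have been found. Choose an open axis-parallel square $\Omega_n\ni\ba_n$ with $\overline{\Omega_n}\subseteq\Omega_{n-1}$ and
\begin{equation}\label{eq:freeze}
 |Q(\ba,t)-Q(\ba_n,t)|\le2^{-n}\qquad(\ba\in\Omega_n,\ t_*\le t\le t_n).
\end{equation}
By Proposition~\ref{prop:parameters}(c) and $\liminf r=0$, there are $\ba'\in\Omega_n$ and $t'\ge t_n$ with $Q(\ba',t')>1$. By continuity we may take $\ba'\in\Gamma$. Join $\ba_n$ to $\ba'$ within $\Omega_n$ by finitely many segments of grid lines. Along this path, the intermediate value theorem provides $\ba_{n+1}\in\Gamma\cap\Omega_n$ with
\[
 Q^*(\ba_{n+1},t_n)=1-2^{-n-1}.
\]
To complete the step, choose $t_{n+1}\ge t_n+1$ with $Q^*(\ba_{n+1},t_{n+1})<1/2$. Then the supremum of $Q(\ba_{n+1},\cdot)$ over $[t_n,t_{n+1}]$ equals $1-2^{-n-1}$.

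By compactness there is $\ba\in\bigcap_n\Omega_n$. From \eqref{eq:freeze}, with $n+1$ in place of $n$, we get
\[
 1-2^{-n}\le\sup_{t_n\le t\le t_{n+1}}Q(\ba,t)\le1\qquad(n\ge1).
\]
This proves the two displayed assertions in (ii). Since $N_\ba$ is decreasing and $\liminf r=0$, we have $N_\ba(t)\to0$, so the system is stable by \eqref{eq:Nsp}. It is not exponentially stable, because $r$ is subexponential. Density follows as $\Omega_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By Theorem~\ref{thm:wei}, $M$ is unbounded, so Proposition~\ref{prop:constant} applies and $d\ge2$.

(a) There are $\eta_n\to\infty$ with $M(\eta_n)\ge2c\eta_n^2$. By \eqref{eq:BD} and monotonicity, $N(c\eta_n^2)\ge1/(4\eta_n)$.

(b) The first inequality in \eqref{eq:BD} gives $M(\eta)\le\eta^{1/p+o(1)}$, and the second then gives $M(\eta)\ge\eta^{1/p-o(1)}$. Suppose that $p>d-1$. Take $\psi$ from Proposition~\ref{prop:constant}(b) and put $\phi(x)=\psi(\e^x)$, so that $\phi(x)=\e^{-x/p+o(x)}$. Let $\delta=\e^{-L}$ with $L\to\infty$. In the variable $x$, the exceptional intervals have total length at most $(d-1)L+C$.

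Fix $0<p_0<p_1<p$ with $p_1-p_0>d-1$. Then $[p_0L,p_1L]$ contains an interval $[x,x+cL]$ that meets no exceptional interval, with $c>0$ independent of $L$. Since $\phi(x+cL)/\phi(x)\to0$, we obtain the contradiction
\[
 C\e^{-L}\ge\phi(x)-\phi(x+cL)\ge\tfrac12\phi(x)\ge\e^{-p_1L/p-o(L)}.
\]

(c) Suppose that such $a,b$ exist. As in (b), \eqref{eq:BD} gives
\[
 c(\log\eta)^{1/b-1}\le M(\eta)\le C(\log\eta)^{1/a}\qquad\text{for large }\eta .
\]
So Proposition~\ref{prop:constant}(b) applies, and $cx^{-1/a}\le\phi(x)\le Cx^{1-1/b}$ for large $x$. Fix $k>1$ so large that $\phi(x^k)/\phi(x)\to0$. Let $\delta=\e^{-L}$ and $x_j=L^{2k^j}$ for $0\le j\le2d+3$. An exceptional interval has length $O(L)$. For large $L$ it therefore meets at most two of the $2d+3$ intervals $[x_j,x_{j+1}]$, and one of these meets no exceptional interval. For this $j$,
\[
 C\e^{-L}\ge\phi(x_j)-\phi(x_j^k)\ge\tfrac12\phi(x_j)\ge cL^{-2k^j/a},
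\]
which is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Propositions~\ref{prop:inverse} and~\ref{prop:spectral} show that (i) implies (ii), and (ii) clearly implies (iii). If (iii) holds, then (i) holds with $r_0=\Nsp$ by Proposition~\ref{prop:spectral}.
\end{proof}

\section{Minima along linear flows on a torus}\label{sec:torus}

Seen at a resolution $\delta$, a line on a torus spends most of logarithmic time close to a subtorus which it has already filled. During these periods the minimum of a Lipschitz function along the line hardly changes. The following lemma makes this precise.

\begin{lemma}\label{lem:plateau}
Let $d\ge2$ and $\tau\in\R^d\setminus\{0\}$, and let $F\colon\R^d\to\R$ be Lipschitz and $\Z^d$-periodic. Then $\psi(\eta)=\min_{|s|\le\eta}F(s\tau)$ has, for some $C$, the property stated in the last sentence of Proposition~\ref{prop:constant}\textup{(b)}.
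\end{lemma}

\begin{proof}
All constants below are independent of $\delta$. For $\eta\ge1$ put
\[
 B_\eta=\{s\tau+y:|s|\le\eta,\ y\perp\tau,\ |y|\le\delta\},\qquad
 \mu(\eta)=\frac{\eta\,\delta^{d-1}}{\#(\Z^d\cap B_\eta)} .
\]
Taking differences, we see that a translate of $\frac12B_\eta$ contains at most $\#(\Z^d\cap B_\eta)$ lattice points. Averaging over all translates gives $\#(\Z^d\cap B_\eta)\ge\operatorname{vol}(\frac12B_\eta)$. Moreover, for $\eta'\ge\eta$ the cylinder $B_{\eta'}$ is covered by $C\eta'/\eta$ such translates. Consequently,
\begin{equation}\label{eq:mu}
 \mu\le C,\qquad\mu(\eta')\ge c\mu(\eta)\ \text{ for }\eta'\ge\eta,\qquad\mu(1)\ge c\delta^{d-1}.
\end{equation}

The span of $\Z^d\cap B_\eta$ increases with $\eta$. So there are $1=\eta_0<\dots<\eta_k<\eta_{k+1}=\infty$ with $k\le d$ such that this span is a fixed space $V_j$ for $\eta\in[\eta_j,\eta_{j+1})$. Put
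\begin{align*}
 R_j&=\sup\{|s|:s\tau+y\in V_j\text{ for some }y\perp\tau\text{ with }|y|\le\delta\},\\
 \eta_j'&=\min\{\max\{R_j,\eta_j\},\eta_{j+1}\}.
\end{align*}
For $\eta\in[\eta_j',\eta_{j+1})$ we have $\eta\ge R_j$. Thus $\Z^d\cap B_\eta=\Z^d\cap V_j\cap B_\eta$ does not change on this interval, and $\mu(\eta)$ is proportional to $\eta$ there. By \eqref{eq:mu}, it follows that
\[
 \eta_k'=\infty\qquad\text{and}\qquad\prod_{j<k}\frac{\eta_{j+1}}{\eta_j'}\le C\delta^{1-d}.
\]
We take $[1,d]$ and the intervals $[\eta_j',d\eta_{j+1}]$, $j<k$, as the exceptional intervals. Their number and total logarithmic length are as required.

An interval that meets none of them lies in some $(d\eta_j,\eta_j')$. Let $\eta$ belong to it, and let $|s|\le\eta$. Then $|s|<R_j$, so $s\tau$ is within $\delta$ of a point of $V_j$. Expand this point in a basis of $V_j$ taken from $\Z^d\cap B_{\eta_j}$, and reduce the coefficients modulo $1$. This gives $s\tau\in s'\tau+y'+\Z^d$ with $|s'|\le d\eta_j$ and $|y'|\le(d+1)\delta$. Hence $\psi(d\eta_j)-C\delta\le\psi(\eta)\le\psi(d\eta_j)$.
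\end{proof}

\section{Proof of Proposition~\ref{prop:parameters}}\label{sec:parameters}

Since $\nu$ is a unit vector, \eqref{eq:det} gives
\begin{equation}\label{eq:redet}
 \Re\det T_{\ii s}=\nu_1^2(1+\cos s)+\nu_2^2(1+\cos\alpha s)+\nu_3^2(1+\cos\beta s).
\end{equation}
The point of the third equation is that two of these non-negative terms can keep the sum away from zero, while the remaining parameter moves freely.

\begin{proof}[Proof of Proposition~\ref{prop:parameters}]
(a) Let $D=\diag(1,\alpha,\beta)$, and let $Bv=v'$ on the domain $\{v\in H^1:\nu\nu^\top v(1)+v(0)=0\}$. This operator does not depend on $\ba$ and has a compact inverse. In the variable $v=\calH u$, the operator $\calA$ becomes $D^{-1}B$. Therefore
\[
 N_\ba(t)=\norm{D^{1/2}\e^{-tD^{-1}B}B^{-1}D^{1/2}}_{L^2\to L^2}.
\]
If $\ba_k\to\ba$, the corresponding semigroups are uniformly bounded on $L^2$, and their generators converge on the common domain. By the Trotter--Kato theorem, the semigroups converge strongly, uniformly for bounded $t$. Multiplication by the compact operator $B^{-1}$ turns this into norm convergence.

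(b) By symmetry we may assume that $\alpha=m/n$ on the segment, with $m+n$ odd. The sum of the first two terms in \eqref{eq:redet} is periodic in $s$. A zero would require $s=\pi k$ and $\alpha s=\pi l$ with $k,l$ odd, hence $mk=nl$, which is impossible modulo $2$. So $|\det T_{\ii s}|\ge c$ for all $s$ and $\beta$. As $\norm{T_{\ii s}}\le2$, Cramer's rule and \eqref{eq:res} bound the resolvent on $\ii\R$, uniformly on the segment. Now apply Theorem~\ref{thm:wei}.

(c) If $\ba=(l/k,m/k)$ with odd positive integers $k,l,m$, then $\det T_{\ii\pi k}=0$. Thus $N_\ba\ge1/(\pi k)$ by \eqref{eq:Nsp}. Such points are dense.

(d) By the argument in (b), there are real $s_n$ with $\det T_{\ii s_n}\to0$. By \eqref{eq:redet}, each of $\e^{-\ii s_n}$, $\e^{-\ii\alpha s_n}$ and $\e^{-\ii\beta s_n}$ tends to $-1$. So $\det T_{\ii s_n+z}$ converges locally uniformly to
\[
 1-\nu_1^2\e^{-z}-\nu_2^2\e^{-\alpha z}-\nu_3^2\e^{-\beta z},
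\]
which has an isolated zero at $z=0$. By Hurwitz's theorem, $-\calA$ has eigenvalues with real part arbitrarily close to $0$. The claim follows from \eqref{eq:Nsp}.
\end{proof}

\section{Proof of Proposition~\ref{prop:constant}}\label{sec:constant}

Take $K,U,U_0,D$ from Lemma~\ref{lem:scattering}, write $D=2\pi\diag\tau$, and put
\[
 g(s)=\smin(I-KU(\ii s)),\qquad F(\xi)=\smin(I-KU_0\e^{-2\pi\ii\diag\xi})\quad(\xi\in\R^d).
\]
The function $g$ is continuous and positive, and $F$ is Lipschitz and $\Z^d$-periodic. By Lemma~\ref{lem:scattering} and \eqref{eq:Mm},
\begin{equation}\label{eq:gF}
 g(s)=F(s\tau)+O(1/|s|),\qquad\frac1{M(\eta)}\asymp\min_{|s|\le\eta}g(s).
\end{equation}
As $M$ is unbounded, $F$ has a zero $\xi$ in the closure of $\R\tau+\Z^d$. For $d=1$ this would force $|K|=1$, contrary to Lemma~\ref{lem:scattering}(c). Hence $d\ge2$.

\begin{proof}[Proof of Proposition~\ref{prop:constant}\textup{(a)}]
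There are $s_n\to\infty$ with $\dist(s_n\tau-\xi,\Z^2)=O(1/s_n)$. Indeed, if $\tau_2/\tau_1$ is rational, the line is periodic on the torus and passes through $\xi$. Otherwise we apply Theorem~\ref{thm:dioph}(b) to the times $s=(k+\xi_1)/\tau_1$, $k=1,2,\dots$

Let $V=U_0\e^{-2\pi\ii\diag\xi}$. We use the basis $x,x'$ of Lemma~\ref{lem:fixed}, in which $KV=\diag(1,\kappa)$. Uniformly for $|u|\le1$, the unitary matrix $Z(u)=V^{-1}U(\ii s_n+\ii u)$ satisfies
\[
 Z(u)=\e^{-\ii uD}+O(1/s_n),\qquad\Im Z_{11}(u)=-u\langle Dx,x\rangle+O(u^2+1/s_n).
\]
For large $n$, the intermediate value theorem gives $u_n=O(1/s_n)$ for which $Z_{11}(u_n)$ is real. At this point $Z=I+O(1/s_n)$, so $Z_{11}=(1-|Z_{21}|^2)^{1/2}=1-O(s_n^{-2})$. Therefore
\[
 \det(I-KVZ)=(1-Z_{11})(1-\kappa Z_{22})-\kappa Z_{12}Z_{21}=O(s_n^{-2}).
\]
On the other hand, $\norm{I-KVZ}\ge|1-\kappa Z_{22}|\ge1-|\kappa|$. Thus $g(s_n+u_n)=O(s_n^{-2})$, and \eqref{eq:gF} gives the claim.
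\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}\textup{(b)}]
By assumption, $|s|^{1/(d-1)}g(s)\to\infty$ as $|s|\to\infty$. So $F(s\tau)/g(s)\to1$ by \eqref{eq:gF}. Theorem~\ref{thm:dioph}(a), applied to the numbers $\tau_j/\tau_1$ with $j\ge2$, gives $u_n\to\infty$ with $\dist(u_n\tau,\Z^d)=O(u_n^{-1/(d-1)})$. If $F(s_0\tau)=0$ for some $s_0$, then $g(s_0+u_n)=O(u_n^{-1/(d-1)})$, a contradiction. Hence $F(s\tau)$ is positive for every $s$, and so $F(s\tau)\asymp g(s)$ on $\R$. The claim now follows from \eqref{eq:gF} and Lemma~\ref{lem:plateau}.
\end{proof}

\section{Proof of Proposition~\ref{prop:spectral}}\label{sec:spectral}

Throughout this section the system is as in Proposition~\ref{prop:spectral}. Put $\Delta(\lambda)=\det(I-KU(\lambda))$. On the strip $|\Re\lambda|\le\eps_0/2$, the functions $U',\Delta,\Delta',\Delta''$ are bounded and the zeros of $\Delta$ are the eigenvalues of $-\calA$. By \eqref{eq:res} and Cramer's rule, we have there
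\begin{equation}\label{eq:resDelta}
 \norm{\Res(\lambda)}\le C/|\Delta(\lambda)| .
\end{equation}

\begin{lemma}\label{lem:simple}
There are $c>0$ and $\varrho\in(0,\eps_0/4)$ such that every eigenvalue $\mu$ of $-\calA$ with $\Re\mu\ge-\varrho$ satisfies $|\Delta(\lambda)|\ge c|\lambda-\mu|$ for $|\lambda-\mu|\le\varrho$. Moreover, if $\Delta(\ii s_n)\to0$ for real $s_n$, then $\dist(\ii s_n,\sigma(-\calA))\to0$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(\ii s_n)\to0$. Along a subsequence, $U(\ii s_n)\to V$ and $U'(\ii s_n)\to V'$. With $x$ and $\kappa$ from Lemma~\ref{lem:fixed}, the formula for the derivative of a determinant gives
\[
 \Delta'(\ii s_n)\to-(1-\kappa)\langle KV'x,x\rangle=-(1-\kappa)\langle V'x,Vx\rangle .
\]
This limit is non-zero by Lemma~\ref{lem:scattering}(b). Hence $|\Delta|+|\Delta'|$ is bounded below on $\ii\R$, and therefore on a strip around $\ii\R$. Since $\Delta''$ is bounded, the first assertion follows from Taylor's theorem and the second from Rouch\'e's theorem.
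\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
By Theorem~\ref{thm:wei}, \eqref{eq:resDelta} and Lemma~\ref{lem:simple}, there are eigenvalues arbitrarily close to $\ii\R$. So $\Nsp$ is subexponential. As a supremum of decreasing exponentials, it is decreasing and log-convex. The slope of $\log\Nsp$ must then tend to $0$, whence
\begin{equation}\label{eq:shift}
 \Nsp(t-t_0)\sim\Nsp(t)\qquad\text{for every }t_0>0 .
\end{equation}

Fix a small $\eps\in(0,\varrho/2)$, and let $(\lambda_n)$ list the eigenvalues with $\Re\lambda_n\ge-\eps$. By Lemma~\ref{lem:simple} and \eqref{eq:resDelta}, their imaginary parts $s_n$ are $\varrho/2$-separated, they are simple poles of $\Res$, and their Riesz projections $\Pi_n$ are uniformly bounded. We claim that finite sums of vectors $x_n\in\ran\Pi_n$ satisfy
\begin{equation}\label{eq:orth}
 \Big\lVert\sum_nx_n\Big\rVert^2=(1+O(\sqrt\eps))\sum_n\norm{x_n}^2,
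\end{equation}
with an implied constant independent of $\eps$.

Put $x(t)=\sum_n\e^{\lambda_nt}x_n$ and $L=\eps^{-1/2}$, and fix $0\le k\in C_c^\infty(0,1)$ with $\int k=1$. As $\calT$ is contractive, $\norm{x(t)}$ is decreasing on $\R$. So $\norm{x(0)}^2$ lies between the two numbers
\[
 \int k(u)\norm{x(\pm Lu)}^2\dx u=\sum_{n,m}\langle x_n,x_m\rangle\int k(u)\e^{\pm Lu(\lambda_n+\overline{\lambda_m})}\dx u .
\]
For $n=m$ the last integral is $1+O(\sqrt\eps)$. For $n\ne m$, two integrations by parts bound it by $C\eps(s_n-s_m)^{-2}$, and the sum of these bounds over $m$ is $O(\eps)$. This proves \eqref{eq:orth}.

The same argument for $\calT^*$ gives \eqref{eq:orth} for $x_n\in\ran\Pi_n^*$. For finite sums we deduce
\[
 \sum_n\norm{\Pi_nx}^2=\Big\langle x,\sum_n\Pi_n^*\Pi_nx\Big\rangle\le C\norm x\Big(\sum_n\norm{\Pi_nx}^2\Big)^{1/2}.
\]
Together with \eqref{eq:orth}, this shows that $\Pi=\sum_n\Pi_n$ converges strongly to a bounded projection which commutes with $\calT$.

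The function $\Res(\lambda)(I-\Pi)$ has a removable singularity at each $\lambda_n$. It is uniformly bounded on the circles $|\lambda-\lambda_n|=\varrho$, and hence inside them. On the rest of $\ii\R$ it is bounded by \eqref{eq:resDelta} and the last assertion of Lemma~\ref{lem:simple}. By Theorem~\ref{thm:wei}, applied on $\ker\Pi$, the norm of $\calT(t)(I-\Pi)$ decays exponentially. In particular, $\norm{\calT(t_0)\Pi}\le1+\eps$ for some $t_0$. For $t\ge t_0$ write
\[
 \calT(t)\calA^{-1}=\calT(t-t_0)\calA^{-1}\,\calT(t_0)\Pi+\calA^{-1}\calT(t)(I-\Pi).
\]
By \eqref{eq:orth}, the first term has norm at most $(1+O(\sqrt\eps))\Nsp(t-t_0)$. The second is $o(\Nsp(t))$. Thus \eqref{eq:shift} gives $\limsup N/\Nsp\le1+O(\sqrt\eps)$. We let $\eps\to0$ and use \eqref{eq:Nsp}.
\end{proof}

\section{Proof of Proposition~\ref{prop:inverse}}\label{sec:inverse}

In this section $n$ runs through the odd integers. For $q=0$, the system \eqref{eq:example2} has the eigenvalues $\ii\pi n$. We shall move them to the left by prescribed amounts.

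For real $h\in L^1(\R)$ put $\hat h_n=\int\e^{-\ii\pi ny}h(y)\dx y$, and let $\calW$ be the space of all sequences $\hat h$, with the quotient norm. Under pointwise multiplication, $\calW$ is a real Banach algebra of null sequences. Its norm dominates the supremum norm, and complex conjugation is an isometry of $\calW$. We adjoin the real constants when a unit is needed.

Replacing $h$ by the restriction of $\sum_k(-1)^kh(\cdot+k)$ to $(0,1)$ preserves $\hat h$ and does not increase the norm. By uniqueness of Fourier coefficients, $h\mapsto\hat h$ is thus an isomorphism from $L^1((0,1);\R)$ onto $\calW$. The transform of $h(1-\cdot)$ is the complex conjugate of $-\hat h$. So $\calQ$ is mapped onto the subspace $\calW_0$ of real-valued sequences in $\calW$.

\begin{lemma}\label{lem:place}
For every $\eps>0$ and every $(c_n)\in\calW_0$ of sufficiently small norm, there is $q\in\calQ$ with $\norm q_1<\eps$ such that the eigenvalues of $-\calA$ for \eqref{eq:example2} in the half-plane $\Re\lambda\ge-1$ form a sequence $(\lambda_n)$ with
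\[
 |\lambda_n-\ii\pi n|<\tfrac12\qquad\text{and}\qquad\Re\lambda_n=-c_n^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the characteristic function.} Let $D=\diag(1,2)$. Then $\Phi_\lambda(x)=\e^{\theta(x)J}\Psi_\lambda(x)\e^{-\pi J/4}$, where $\Psi_\lambda'=-(\lambda D+qJ)\Psi_\lambda$ and $\Psi_\lambda(0)=I$. Denote the first column of $\Psi_\lambda(1)$ by $(f(\lambda),g(\lambda))^\top$. Since $\theta(1)=\pi/4$, we have $\det T_\lambda=1+f(\lambda)$. Iterating Duhamel's formula gives
\begin{multline*}
 \Psi_\lambda(1)=\e^{-\lambda D}+\sum_{k\ge1}(-1)^k\int_{0<x_1<\dots<x_k<1}q(x_1)\cdots q(x_k)\\
 \times\e^{-\lambda(1-x_k)D}J\e^{-\lambda(x_k-x_{k-1})D}\cdots J\e^{-\lambda x_1D}\dx x .
\end{multline*}
The first column of the matrix product has one non-zero entry, which is the first entry for even $k$ and the second for odd $k$. It equals $\pm\e^{-\lambda\ell_k(x)}$, where $\ell_k$ is a non-constant affine function with values in $[1,2]$. Taking image measures under $\ell_k$, we find
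\begin{equation}\label{eq:FG}
 f(\lambda)=\e^{-\lambda}+\int_1^2\e^{-\lambda y}F_q(y)\dx y,\qquad g(\lambda)=\int_1^2\e^{-\lambda y}G_q(y)\dx y
\end{equation}
with real $F_q,G_q\in L^1(1,2)$. These are power series in $q$ whose terms of degree $k$ have norm at most $\norm q_1^k/k!$, so they depend smoothly on $q$. To first order,
\[
 F_q=O(\norm q_1^2),\qquad G_q=-q(2-\cdot)+O(\norm q_1^3).
\]
For $q\in\calQ$, this gives $\widehat{G_q}=-\hat q+O(\norm q_1^3)$.

Now transpose the $k$th term of the series and substitute $x_j\mapsto1-x_{k+1-j}$. Each of the identities $J^\top=-J$ and $q(1-x)=-q(x)$ contributes a factor $(-1)^k$. Hence $\Psi_\lambda(1)$ is symmetric. For $\lambda\in\ii\R$, the matrix $\e^{3\lambda/2}\Psi_\lambda(1)$ belongs to $\mathrm{SU}(2)$, and a symmetric matrix in $\mathrm{SU}(2)$ has purely imaginary off-diagonal entries. Therefore
\begin{equation}\label{eq:su2}
 |f(\lambda)|^2+|g(\lambda)|^2=1\quad\text{and}\quad\e^{3\lambda/2}g(\lambda)\in\ii\R\qquad(\lambda\in\ii\R).
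\end{equation}

\emph{Step 2: the eigenvalues.} For real $h\in L^1(1,2)$ and $z\in\calW$ put
\[
 E(h,z)=\sum_{k\ge0}\frac{(-z)^k}{k!}\,\widehat{y^kh}\in\calW,\quad\text{so that}\quad
 E(h,z)_n=\int_1^2\e^{-(\ii\pi n+z_n)y}h(y)\dx y .
\]
The map $E$ is smooth. By \eqref{eq:FG}, the equations $1+f(\ii\pi n+z_n)=0$ for all odd $n$ amount to the single equation
\[
 1-\e^{-z}+E(F_q,z)=0\quad\text{in }\calW .
\]
At $(q,z)=(0,0)$, the derivative of the left-hand side with respect to $z$ is the identity. The implicit function theorem gives a smooth solution $z=z(q)$ for small $q\in\calQ$, with $z(0)=0$.

For $\Re\lambda\ge-1$ we have $|f(\lambda)-\e^{-\lambda}|\le\e^2\norm{F_q}_1$, whereas $|1+\e^{-\lambda}|$ is bounded below outside the discs $|\lambda-\ii\pi n|<1/2$. For small $q$, Rouch\'e's theorem shows that $1+f$ has exactly one zero in each disc and no others in this half-plane. These zeros are the numbers $\lambda_n=\ii\pi n+z_n$.

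\emph{Step 3: a smooth square root of the damping.} Write $z=\zeta-\delta$ with $\zeta=\ii\Im z\in\calW$ and $\delta=-\Re z\in\calW_0$. Define $b\in\calW$ and $h\in1+\calW$ by
\[
 b=\e^{3\zeta/2}E(G_q,\zeta),\qquad h=\int_0^1\big(\e^{u\delta-\zeta}-E(yF_q,\zeta-u\delta)\big)\dx u .
\]
Both depend smoothly on $q$. Moreover, $b=-\hat q+O(\norm q_1^2)$, and $h=1$ at $q=0$.

We have $b_n=\e^{3\zeta_n/2}g(\ii\pi n+\zeta_n)$, which is real by \eqref{eq:su2}, because $\e^{3\ii\pi n/2}=\pm\ii$. Next, $h_n$ is the mean of $f'$ over the segment from $\lambda_n$ to $\ii\pi n+\zeta_n$. As $f(\lambda_n)=-1$, it follows that $f(\ii\pi n+\zeta_n)=-1+\delta_nh_n$. So \eqref{eq:su2} yields
\[
 b^2=1-|1-\delta h|^2=\delta\,(2\Re h-\delta|h|^2).
\]
The last factor lies in $2+\calW_0$ and is close to $2$ for small $q$. By means of the binomial series we can therefore define
\[
 \Xi(q)=b\,(2\Re h-\delta|h|^2)^{-1/2}\in\calW_0 .
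\]
This map is smooth near $0$, and it satisfies $\Xi(0)=0$ and $\Xi(q)^2=\delta$. Its derivative at $0$ is the isomorphism $q\mapsto-\hat q/\sqrt2$ from $\calQ$ onto $\calW_0$. By the inverse function theorem, every sufficiently small $(c_n)\in\calW_0$ equals $\Xi(q)$ for some $q$ with $\norm q_1<\eps$. Then $\Re\lambda_n=-\delta_n=-c_n^2$.
\end{proof}

It remains to choose the sequence $(c_n)$.

\begin{lemma}\label{lem:sequence}
Let $r$ be as in Proposition~\ref{prop:inverse}. There are sequences $(c_n)\in\calW_0$ of arbitrarily small norm such that all $c_n$ are positive and
\[
 \sup_n\frac{\e^{-c_n^2t}}{\pi|n|}\sim r(t).
\]
\end{lemma}

\begin{proof}
The function $\omega=-\log r$ is concave, increases to $\infty$ and is $o(t)$. Hence
\[
 \phi(s)=\Big(\sup_{t\ge1}\frac{\omega(t)-\log s}{t}\Big)^{1/2}\qquad(s>0)
\]
is finite, positive and decreasing, and it tends to $0$. By definition,
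\begin{equation}\label{eq:legendre}
 s^{-1}\e^{-\phi(s)^2t}\le r(t)\qquad(s>0,\ t\ge1).
\end{equation}
For $t\ge1$, write a supporting line of $\omega$ at $t$ as $t'\mapsto\log s_t+b_tt'$. Then $\phi(s_t)^2\le b_t$, so equality holds in \eqref{eq:legendre} for $s=s_t$. As $t\to\infty$ we have $b_t\to0$. Since $\log s_t\ge\omega(t')-b_tt'$ for every $t'$, it follows that $s_t\to\infty$.

The numbers $a_j=\phi(2^j)-\phi(2^{j+1})$, $j\ge0$, are summable. Choose positive integers $k_j\to\infty$ with $\sum_jk_ja_j<\infty$. Fix $j_0$, and for $j\ge j_0$ divide $[2^j,2^{j+1}]$ into $k_j$ equal parts. The endpoints form a sequence $x_0<x_1<\cdots$ with $x_{l+1}/x_l\to1$. Put
\[
 \chi_l(s)=\frac{(x_{l+1}-|s|)_+-(x_l-|s|)_+}{x_{l+1}-x_l},\qquad
 c_n=\sum_{l\ge0}\big(\phi(x_l)-\phi(x_{l+1})\big)\chi_l(\pi n).
\]
The function $(x-|s|)_+$ is the Fourier transform of a Fej\'er kernel of mass $x$. So if $[x_l,x_{l+1}]\subseteq[2^j,2^{j+1}]$, the sequence $(\chi_l(\pi n))_n$ lies in $\calW_0$ and has norm at most $(x_{l+1}+x_l)/(x_{l+1}-x_l)\le4k_j$. Thus $(c_n)\in\calW_0$ has norm at most $4\sum_{j\ge j_0}k_ja_j$, which is small for large $j_0$. All $c_n$ are positive, they decrease with $|n|$, and
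\[
 \phi(x_{l+1})\le c_n\le\phi(x_l)\qquad\text{if }x_l\le\pi|n|\le x_{l+1}.
\]

For such $n$, \eqref{eq:legendre} gives $\e^{-c_n^2t}/(\pi|n|)\le(x_{l+1}/x_l)\,r(t)$. Any finite set of indices contributes only $o(r(t))$, so the supremum is at most $(1+o(1))r(t)$. Conversely, let $x_l$ be the first endpoint with $x_l\ge s_t$, and let $n$ be the least odd integer with $\pi n\ge x_l$. Then $c_n\le\phi(s_t)$, and $\pi n/s_t\to1$ as $t\to\infty$. So the supremum is at least $(1-o(1))r(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Apply Lemma~\ref{lem:place} to a sequence from Lemma~\ref{lem:sequence}. Since $c_n>0$ and $c_n\to0$, the system is stable but not exponentially stable. The eigenvalues with $\Re\lambda<-1$, and any finite set of the $\lambda_n$, make an exponentially small contribution to $\Nsp$. As $|\lambda_n|/(\pi|n|)\to1$ and $r$ is subexponential, we conclude that $\Nsp\sim r$.
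\end{proof}

\section{Conclusion}

For constant coefficients, the threshold $t^{-1/2}$ in \cite{ASVW} is common to all systems of two equations, and it disappears with a third. Three transport equations produce every subexponential rate as a sharp upper envelope. To prescribe arbitrary rates at all large times one needs variable coefficients, and then two equations suffice for all log-convex rates.

Two questions are left open. We do not know whether the bound $d-1$ in Theorem~\ref{thm:obstruction}(b) is optimal for $d\ge3$; for $d=2$, part (a) improves it to $1/2$. Also, the necessity of log-convexity in Theorem~\ref{thm:exact} has been shown here only for $d=2$ and under \eqref{eq:B}.

\appendix

\section{Background on decay rates of semigroups}\label{app:semigroups}

We use the Gearhart--Pr\"uss theorem in the following quantitative form.

\begin{theorem}[{Wei, \cite[Theorem~1.3]{Wei}}]\label{thm:wei}
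Let $-A$ generate a contraction semigroup on a Hilbert space. If $\ii s+A$ is invertible with $\norm{(\ii s+A)^{-1}}\le m$ for all $s\in\R$, then $\norm{\e^{-tA}}\le\e^{\pi/2-t/m}$ for all $t\ge0$.
\end{theorem}

Put $M_{\log}(\eta)=M(\eta)\big(\log(1+M(\eta))+\log(1+\eta)\big)$.

\begin{theorem}[{Batty--Duyckaerts, \cite{BD}}]
For a stable system there is $C>0$ such that, for all large $\eta$,
\begin{equation}\label{eq:BD}
 N\big(M(\eta)/2\big)\ge\frac1{4\eta}\qquad\text{and}\qquad N\big(CM_{\log}(\eta)\big)\le\frac C\eta .
\end{equation}
\end{theorem}

The second inequality is the estimate $N(t)\le C/M_{\log}^{-1}(t/C)$ of \cite{BD}. To obtain the first in this form, choose $|s|\le\eta$ and a unit vector $x\in\dom\calA$ with $\norm{(\ii s+\calA)x}=1/M(\eta)$. This is possible because the resolvent is compact. Then $\norm{\e^{-\ii st}\calT(t)x-x}\le t/M(\eta)$. For $t=M(\eta)/2$ and large $\eta$ we get $1/2\le\norm{\calT(t)x}\le N(t)\norm{\calA x}\le2\eta N(t)$.

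\section{Background on Diophantine approximation}\label{app:diophantine}

\begin{theorem}[{Dirichlet, Chebyshev; see \cite[Theorems~200 and~440]{HW}}]\label{thm:dioph}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every $y\in\R^m$, there are infinitely many positive integers $k$ such that $\max_j\dist(ky_j,\Z)\le k^{-1/m}$.
\item For every irrational $y$ and every real $y'$, there are infinitely many positive integers $k$ such that $\dist(ky-y',\Z)<3/k$.
\end{enumerate}
\end{theorem}

\end{document}
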